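\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathrm{P}}
\newcommand{\e}{\mathrm{E}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\innpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}

\title{Student's $t$-test in Hilbert spaces with unequal covariances\\ and changes in the spatiotemporal mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For independent Gaussian elements $Y_1,\ldots,Y_q$ of a Hilbert space with a common mean and arbitrary, different covariance operators, we consider Student's statistic with absolute values replaced by norms. We prove that the quantile of the $t_{q-1}$-distribution is a valid critical value for all $q\ge4$ and $\alpha\le0.05$, and that no smaller value is valid. This extends a theorem of Bakirov and Sz\'ekely from the real line to every dimension, including infinite dimension. It follows from a stronger statement: the fully functional test rejects no more often than the worst of its scalar coordinates. For spatiotemporal time series whose long-run covariance may vary over time, we obtain an explicit confidence ball for the change in the mean function and tests for relevant and for classical changes. These procedures use no covariance estimation, dimension reduction or resampling.
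\end{abstract}

\noindent Keywords: Spatiotemporal process, functional data analysis, change point analysis, self-normalization, heteroscedasticity, Gaussian quadratic forms

\noindent AMS Subject classification: 62R10, 62M10, 60E15

\section{Introduction}\label{sec1}

Climate and pollution networks record one curve per day or year at each of several stations. Such data are usually written as
\begin{equation}\label{data}
X_j(s,t),\qquad s\in S,\quad t\in[0,1],\quad j=1,\ldots,n,
\end{equation}
where $S$ is the set of stations. One would like to know whether the mean of $X_j$ has changed during the observation period, by how much, and in which way. The main obstacle is the long-run covariance of the errors. It is an infinite dimensional object, it need not factor into a spatial and a temporal part, and over a century of records it is unlikely to stay constant.

\citet{gromenko} test for a change by principal components, assuming independent errors with a separable covariance. Self-normalization \citep{lobato,shao} removes an unknown long-run variance without estimating it, but the cancellation of a scalar factor has no direct analogue for a covariance operator. Existing methods therefore first reduce the dimension. \citet{zhang2011} project on principal components, and \citet{zhangshao} project on a direction estimated from a separate part of the sample. \citet{dkv} and, for the data \eqref{data}, \citet{dq} test whether the norm of the change $\delta$ exceeds a positive threshold. On the boundary of this hypothesis their statistic is asymptotically a projection on $\delta$; see \citet{bastian} for the supremum norm. This approach excludes the threshold zero, and it gives intervals for $\norm\delta$ but no confidence region for the function $\delta$. Time-varying covariances are a further difficulty. \citet{hm} construct a self-normalized change point test for nonstationary noise, while in Banach spaces \citet{hr} self-normalize a projection and turn to the bootstrap when the covariance varies.

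For a real parameter there is a simple solution. \citet{bs} proved that at the usual levels Student's test remains valid for independent Gaussian observations with arbitrary unequal variances. \citet{im} made this a general method: estimate the parameter on $q$ blocks of the data and apply the $t$-test to the $q$ estimates. This theory is one-dimensional, and Hotelling's statistic is not even defined when the dimension is at least $q$. Randomization of signs \citep{crs} does test point hypotheses on heterogeneous vectors, but it provides no fixed critical value and no explicit confidence region.

In this paper we show that the restriction to one dimension is unnecessary. If $Y_1,\ldots,Y_q$ are independent Gaussian elements of a Hilbert space with mean $\delta$ and \emph{any} covariance operators, then for $q\ge4$ and $\alpha\le0.05$
\begin{equation}\label{main}
\p\Big(\norm{\bar Y-\delta}^2\le\frac{t^2_{q-1,1-\alpha/2}}{q(q-1)}\sum_{i=1}^q\norm{Y_i-\bar Y}^2\Big)\ge1-\alpha ,
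\end{equation}
and the bound is attained. To our knowledge this was not known even in dimension two. For equal covariances, the use of one-dimensional degrees of freedom as a worst case goes back to \citet{gg}. In that case the principal components are independent. With unequal covariances there is in general no such basis, and numerator and denominator are dependent.

The closest probabilistic results are the extremal bounds of \citet{bakirov95} and \citet{sb} for nonnegative Gaussian quadratic forms and their ratios. One of our tools, moving weight between two eigenvalues and reading off the effect from the mode of a perturbed form, is taken from this literature \citep{bock,sb,rs,hallman}. We combine it with a bound for the mode of an indefinite form, with spectral inequalities for Gram matrices, and with a separation argument that requires no commutativity.

Section \ref{sec2} introduces the model and the hypotheses. Section \ref{sec3} contains the inequalities, and Section \ref{sec4} applies them to changes in the mean. Finite sample properties are discussed in Section \ref{sec5}. All proofs are given in the Appendix.

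\section{Changes in the spatiotemporal mean}\label{sec2}

Let $\Hs$ be a separable real Hilbert space. For the data \eqref{data} we take $\Hs=L^2(S\times[0,1])$ with $\norm f^2=\sum_{s\in S}\int_0^1f^2(s,t)\,\mathrm dt$. We consider the model
\begin{equation}\label{model}
X_j=\mu+\delta\,1\{j>\lfloor n\vartheta_0\rfloor\}+\eta_j,\qquad j=1,\ldots,n,
\end{equation}
with unknown $\mu,\delta\in\Hs$ and $\vartheta_0\in(0,1)$. The errors $\eta_j$ may depend on $n$. We are interested in a confidence region for $\delta$ and in the hypotheses
\begin{equation}\label{hyp}
H_0:\norm\delta^2\le\Delta\qquad\text{versus}\qquad H_1:\norm\delta^2>\Delta .
\end{equation}
A threshold $\Delta>0$ defines a relevant change, and $\Delta=0$ gives the classical problem. The asymptotic results require only the following condition.

\begin{ass}\label{ass}
The process $B_n(u)=\sqrt n\int_0^u\eta_{\lceil nv\rceil}\,\mathrm dv$ converges weakly in $C([0,1],\Hs)$ to a centered Gaussian process $B$ with independent increments and $\e\norm{B(1)}^2>0$.
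\end{ass}

The increments of $B$ need not be stationary. Both the eigenvalues and the eigenfunctions of the long-run covariance may therefore change, gradually or abruptly, any number of times. The setting of \citet{dq}, with one weakly dependent stationary process on either side of the change point, is a special case by the invariance principle of \citet{bhr}, unless both long-run covariances vanish.

\section{Fully functional Student inequalities}\label{sec3}

For $Y_1,\ldots,Y_q\in\Hs$ with average $\bar Y$, let $t=t_{q-1,1-\alpha/2}$ be the $(1-\alpha/2)$-quantile of Student's distribution with $q-1$ degrees of freedom, and put
\begin{equation}\label{radius}
R^2:=\frac{t^2}{q(q-1)}\sum_{i=1}^q\norm{Y_i-\bar Y}^2,\qquad r_{q,\alpha}:=\frac{qt^2}{q-1+t^2}.
\end{equation}
Since $\sum_i\norm{Y_i-\bar Y}^2=\sum_i\norm{Y_i}^2-q\norm{\bar Y}^2$, we have
\begin{equation}\label{equiv}
\norm{\bar Y}>R\quad\Longleftrightarrow\quad\Big\lVert\sum_{i=1}^qY_i\Big\rVert^2>r_{q,\alpha}\sum_{i=1}^q\norm{Y_i}^2 .
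\end{equation}
Our main result compares events of this form with their scalar counterparts.

\begin{thm}\label{thm1}
Let $Y_1,\ldots,Y_q$ be independent centered Gaussian elements of $\Hs$ with arbitrary covariance operators. For every $r\ge3$ and every orthonormal basis $\{e_k\}$ of $\Hs$,
\[
\p\Big(\Big\lVert\sum_{i=1}^qY_i\Big\rVert^2>r\sum_{i=1}^q\norm{Y_i}^2\Big)\le\sup_k\,\p\Big(\Big(\sum_{i=1}^q\innpr{Y_i,e_k}\Big)^2>r\sum_{i=1}^q\innpr{Y_i,e_k}^2\Big).
\]
\end{thm}

The event on the left implies that at least one of the events on the right occurs, so the union bound gives the sum over $k$. The theorem replaces this sum by a supremum, although the coordinates may be dependent and differently distributed.

The right-hand side is controlled by the theorem of \citet{bs}, which we use in the form of Theorem 1 in \citet{im}: \emph{if $q\ge2$, $\alpha\le0.083$ and $Y_1,\ldots,Y_q$ are independent centered real Gaussian variables with arbitrary variances, then}
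\begin{equation}\label{BS}
\p(|\bar Y|>R)\le\alpha .
\end{equation}
Vanishing variances are included by Fatou's lemma, because the event is open.

\begin{thm}\label{thm2}
Let $Y_1,\ldots,Y_q$ be independent Gaussian elements of $\Hs$ with mean $\delta$ and arbitrary covariance operators. Assume that $q\ge4$ and $\alpha\le0.05$, or more generally that $\alpha\le0.083$ and $r_{q,\alpha}\ge3$. Then
\[
\p\big(\norm{\bar Y-\delta}\le R\big)\ge1-\alpha,\qquad\e R^2=t^2\,\e\norm{\bar Y-\delta}^2 .
\]
The coverage equals $1-\alpha$ if all $Y_i$ have the same covariance operator of rank one.
\end{thm}

Thus no constant smaller than $t$ is valid for all covariances. Moreover, in every dimension the root mean square radius of the ball is exactly $t$ times the root mean square error of its center.

The comparison with scalar coordinates also holds without independence, under a spectral condition. Note that a quadratic form $z^2-\sum_jv_j^2$ in jointly Gaussian centered variables is distributed as $\lambda\xi^2-\sum_j\beta_j\zeta_j^2$, where $\lambda\ge0$, $\beta_1\ge\beta_2\ge\cdots\ge0$, and $\xi,\zeta_1,\zeta_2,\ldots$ are independent standard normal.

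\begin{thm}\label{thm3}
Let $Z,V_1,\ldots,V_m$ be jointly Gaussian centered elements of $\Hs$ and let $\{e_k\}$ be an orthonormal basis. If each of the forms $Q_k=\innpr{Z,e_k}^2-\sum_j\innpr{V_j,e_k}^2$ satisfies $\sum_{j\ge3}\beta_j\ge3\lambda$, then
\[
\p\Big(\norm Z^2>\sum_{j=1}^m\norm{V_j}^2\Big)\le\sup_k\p(Q_k>0).
\]
\end{thm}

\begin{rem}\label{rem1}~
\begin{itemize}
\item[(1)] Some spectral condition is needed in Theorem \ref{thm3}. Let $Z$ be standard normal in $\mathbb R^d$ and $V_1=\sqrt c\,\zeta\,(1,\ldots,1)^\top$, with $\zeta$ standard normal and independent of $Z$. As $c\to\infty$, $\p(Q_k>0)\sim(2/\pi)c^{-1/2}$. The left-hand side tends to $\p(c\zeta^2<1)$ as $d\to\infty$, which is of the larger size $(2/\pi)^{1/2}c^{-1/2}$.
\item[(2)] Theorem \ref{thm1} does not follow from Theorem \ref{thm3}, because strongly unequal variances violate the spectral condition.
\item[(3)] The constant $3$ is also the threshold on the real line: for $q\to\infty$ the Student bound holds for all variances if and only if $r\ge3$ \citep{szekely}. Our proof does not cover $q=2,3$.
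\item[(4)] Theorem \ref{thm2} fails for the supremum norm. The space $\ell_1^q$ embeds isometrically in $C[0,1]$. Let $Y_i$ be the $i$th unit vector of $\ell_1^q$ times an independent standard normal variable. Then $\norm{\bar Y}\to\sqrt{2/\pi}$ and $R\to0$ in probability as $q\to\infty$.
\end{itemize}
\end{rem}

\section{Fully functional detection of change points}\label{sec4}

We return to model \eqref{model} and fix $q\ge4$ and $\alpha\le0.05$. For an interval $I\subset[0,1]$ let $\bar X(I)=|I|^{-1}\int_IX_{\lceil nv\rceil}\,\mathrm dv$. Given $\vartheta\in(0,1)$, divide $[0,\vartheta]$ into consecutive intervals $I_1^-,\ldots,I_q^-$ of equal length, divide $[\vartheta,1]$ into $I_1^+,\ldots,I_q^+$ in the same way, and define
\begin{equation}\label{blocks}
Y_i(\vartheta):=\bar X(I_i^+)-\bar X(I_i^-),\qquad\hat\delta_n(\vartheta):=\frac1q\sum_{i=1}^qY_i(\vartheta).
\end{equation}
Then $\hat\delta_n(\vartheta)$ is the difference of the sample means after and before $n\vartheta$. Up to sign, scale and rounding, the $Y_i(\vartheta)$ are the increments of the sequential process of \citet{dq}. Let $R_n(\vartheta)$ be the radius \eqref{radius} computed from \eqref{blocks}. As in that paper, we fix $\varepsilon\in(0,1/2)$ and estimate $\vartheta_0$ by a maximizer $\hat\vartheta_n$ of $\vartheta(1-\vartheta)\norm{\hat\delta_n(\vartheta)}^2$ over the points $k/n$ in $[\varepsilon,1-\varepsilon]$.

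\begin{thm}\label{thm4}
If Assumption \ref{ass} holds, $\delta\ne0$ and $\vartheta_0\in(\varepsilon,1-\varepsilon)$, then $R_n(\hat\vartheta_n)=O_\p(n^{-1/2})$ and
\[
\liminf_{n\to\infty}\p\big(\norm{\hat\delta_n(\hat\vartheta_n)-\delta}\le R_n(\hat\vartheta_n)\big)\ge1-\alpha .
\]
With $\vartheta_0$ in place of $\hat\vartheta_n$ this holds for every $\delta$, including $\delta=0$. In both cases the coverage converges to $1-\alpha$ if $B$ is a Brownian motion with a covariance operator of rank one.
\end{thm}

We propose to reject the null hypothesis in \eqref{hyp} whenever
\begin{align}
\norm{\hat\delta_n(\hat\vartheta_n)}&>\sqrt\Delta+R_n(\hat\vartheta_n)&&\text{if }\Delta>0,\label{test1}\\
\norm{\hat\delta_n(1/2)}&>R_n(1/2)&&\text{if }\Delta=0.\label{test0}
\end{align}
The second rule uses a fixed split because under its null hypothesis there is no change point to estimate.

\begin{thm}\label{thm5}
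Let Assumption \ref{ass} hold and $\vartheta_0\in(\varepsilon,1-\varepsilon)$.
\begin{itemize}
\item[(a)] For $\Delta>0$ the rejection probability of \eqref{test1} tends to $0$ if $\norm\delta^2<\Delta$, has upper limit at most $\alpha$ if $\norm\delta^2=\Delta$, and tends to $1$ if $\norm\delta^2>\Delta$.
\item[(b)] The rejection probability of \eqref{test0} has upper limit at most $\alpha$ if $\delta=0$. It tends to $1$ if $\delta\ne0$ and $\min(\vartheta_0,1-\vartheta_0)>r_{q,\alpha}/(2q)$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem2}~
\begin{itemize}
\item[(1)] Whenever the ball covers $\delta$, we have $\big|\norm{\Pi\hat\delta_n}-\norm{\Pi\delta}\big|\le R_n$ for all orthogonal projections $\Pi$ at once. One may therefore inspect any stations, seasons or empirical principal components, chosen after seeing the data, without correcting for multiplicity and without assumptions on eigenvalue gaps.
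\item[(2)] Suppose that only $\norm\delta$ is of interest, $\Delta>0$ is fixed, and the errors are stationary on both sides of the change. Then the test of \citet{dq} is asymptotically exact on the boundary and will usually be more powerful than \eqref{test1}. The present method adds the region for $\delta$, the case $\Delta=0$, and validity under time-varying covariances.
\end{itemize}
\end{rem}

\section{Finite sample properties}\label{sec5}

Since Theorem \ref{thm2} is not asymptotic, it gives guarantees at a fixed sample size.

\begin{cor}\label{cor}
Suppose that, conditionally on some $\sigma$-field, the errors in \eqref{model} are independent, centered and Gaussian, with arbitrary covariance operators. If $2q$ divides $n$, the test \eqref{test0} has level $\alpha$. If $n\vartheta_0$ and $n(1-\vartheta_0)$ are multiples of $q$, then $\p(\norm{\hat\delta_n(\vartheta_0)-\delta}\le R_n(\vartheta_0))\ge1-\alpha$ for every $\delta$.
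\end{cor}

Indeed, the $Y_i$ are then computed from disjoint sets of observations, and Theorem \ref{thm2} applies conditionally. The number of stations is unrestricted and may exceed $n$. Stochastic volatility and heavy tailed scale mixtures are covered.

Table \ref{tab} lists the constants for $\alpha=0.05$. Its third row is the distance from the ends of the sample beyond which Theorem \ref{thm5}(b) guarantees consistency. The price of a universal critical value is conservativeness when the noise is spread over several directions. The last row shows the exact level $(1+t^2/(q-1))^{-(q-1)}$ when all $Y_i$ are standard normal in the plane. We have not carried out a simulation study.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
$q$&4&8&12&20\\\hline
$t$&3.182&2.365&2.201&2.093\\
$r_{q,\alpha}$&3.086&3.553&3.669&3.747\\
$r_{q,\alpha}/(2q)$&0.386&0.222&0.153&0.094\\
level for isotropic noise in $\mathbb R^2$&0.012&0.016&0.018&0.019
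\end{tabular}
\caption{\it Constants and exact levels for $\alpha=0.05$.}\label{tab}
\end{table}

\appendix
\section{Appendix: proofs}

\subsection{Some preliminary results}

Throughout, $g_j,\xi_j,\zeta_j$ are independent standard normal variables, and $E,E'$ are standard exponential variables independent of them and of each other. For a symmetric $p\times p$ matrix $A$, let $\lambda_1\ge\lambda_2\ge\cdots$ be its positive eigenvalues and $\beta_1\ge\beta_2\ge\cdots$ the absolute values of its negative eigenvalues. Both lists are continued by zeros. We write
\[
\pi(A):=\p(g^\top Ag>0),\qquad\Lambda(A):=\sum_k\lambda_k,\qquad T(A):=\sum_{j\ge3}\beta_j .
\]
For $\beta\in[0,\infty)^p$ and $w>0$ define
\[
\varphi_\beta(w):=\prod_j\Big(1+\frac{\beta_j}w\Big)^{-1/2},\qquad L_\beta(w):=\sum_j\frac{\beta_j}{w+\beta_j}.
\]
Then $\varphi_\beta'(w)=\varphi_\beta(w)L_\beta(w)/(2w)$, the function $L_\beta$ is nonincreasing, and $wL_\beta(w)$ is nondecreasing. For $\rho\in[0,1/2]$ put
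\begin{equation}\label{H}
H_\rho(\beta):=\p\Big((\tfrac12+\rho)\xi_1^2+(\tfrac12-\rho)\xi_2^2>\sum_j\beta_j\zeta_j^2\Big)=\e\,\varphi_\beta(W),\qquad W:=\tfrac12+\rho\cos\Theta,
\end{equation}
where $\Theta$ is uniform on $[0,\pi]$. The identity holds because, in polar coordinates, the left side of the inequality is distributed as $2WE$ with $W$ and $E$ independent.

The proof of Theorem \ref{thm1} has three steps. We merge all positive eigenvalues except the largest (Lemma \ref{lem:merge}), pass to a single coordinate (Lemma \ref{lem:sep}), and merge the two remaining positive eigenvalues (Lemma \ref{lem:two}). Lemmas \ref{lem:gram} and \ref{lem:scalar} verify the conditions for these steps. We begin with a bound for the mode.

\begin{lem}\label{lem:mode}
If $A$ has at least five nonzero eigenvalues, then $g^\top Ag$ has a continuously differentiable density $f$. If in addition $\Lambda(A)\le T(A)$, then $f'(0)\le0$.
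\end{lem}

\begin{proof}
Let $a_i$ be the nonzero eigenvalues and $Q=\sum_ia_i\xi_i^2$. The characteristic function $\prod_i(1-2\mathrm ia_iu)^{-1/2}$ is $O(|u|^{-5/2})$, so $f$ is continuously differentiable. The same holds for the density $f_i$ of $Q+2a_iE$. Comparing Fourier transforms gives
\[
xf(x)=\sum_ia_if_i(x),\qquad f_i+2a_if_i'=f .
\]
Differentiating the first identity and using the second, we get $f(x)+xf'(x)=\frac12\sum_i(f(x)-f_i(x))$.

The law of $Q$ is self-decomposable, and every self-decomposable law is unimodal \citep{yamazato}. Let $x_0$ be a mode and $u_i:=1-f_i(x_0)/f(x_0)$. Since $f_i(x_0)=\e f(x_0-2a_iE)$, we have $u_i\in[0,1]$. As $f'(x_0)=0$, the identities above become
\[
\sum_iu_i=2,\qquad x_0=\sum_ia_i(1-u_i).
\]
Hence $x_0\le\Lambda(A)-\sum_j\beta_j+\beta_1+\beta_2=\Lambda(A)-T(A)\le0$. Finally, $f$ is nonincreasing on $[x_0,\infty)$.
\end{proof}

\begin{lem}\label{lem:merge}
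Let $a\ge b>0$ be two of the eigenvalues of $A$, and assume that $T(A)\ge\Lambda(A)+2(a+b)$. Then $\pi(A)$ does not decrease if $(a,b)$ is replaced by $(a+b,0)$.
\end{lem}

\begin{proof}
Consider $Q=x\xi_1^2+y\xi_2^2+Z$, where $Z$ collects the other eigenvalues, $x=a+s$, $y=b-s$ and $0\le s<b$. Since $T(A)>0$, the form $Z$ has at least three nonzero eigenvalues and therefore a bounded continuous density $f_Z$. Thus
\[
\partial_x\p(Q>0)=\e\big[\xi_1^2f_Z(-x\xi_1^2-y\xi_2^2)\big].
\]
Weighting by $\xi_1^2$ turns the law of $\xi_1^2$ into that of $\xi_1^2+2E$. So this derivative is the density of $Q+2xE$ at $0$, and similarly for $\partial_y$.

Let $f$ be the density of $Q+2xE+2yE'$. The densities of $Q+2xE$ and $Q+2yE'$ are $f+2yf'$ and $f+2xf'$, respectively. Therefore
\[
\frac{\mathrm d}{\mathrm ds}\p(Q>0)=-2(x-y)f'(0).
\]
The variable $Q+2xE+2yE'$ is a Gaussian quadratic form with the same negative eigenvalues as $A$, and its positive eigenvalues sum to $\Lambda(A)+2(a+b)$. Lemma \ref{lem:mode} gives $f'(0)\le0$. The assertion follows by continuity as $s\uparrow b$.
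\end{proof}

\begin{lem}\label{lem:sep}
Let $A=A_1+\cdots+A_d$, where each $A_k$ is symmetric with at most one positive eigenvalue. Assume that $\Lambda(A)=1$ and that $\beta=\beta(A)$ satisfies $L_\beta(1)\ge2$. Then for every $\rho\in[0,1/2]$ there is a $k$ with $\lambda_1(A_k)>0$ and
\[
H_\rho(\beta)\le H_\rho\big(\beta(A_k)/\lambda_1(A_k)\big).
\]
\end{lem}

\begin{proof}
Choose coordinates in which $A$ is diagonal, and relabel $\beta$ so that $\beta_j=\max(-A_{jj},0)$. With $W$ as in \eqref{H} put
\[
\ell_j:=\e\,\frac{\varphi_\beta(W)}{2(W+\beta_j)},\qquad\gamma:=\sum_j\ell_j\beta_j=\tfrac12\,\e\big[\varphi_\beta(W)L_\beta(W)\big].
\]
On $(0,1]$ we have $L_\beta\ge2$, so $\varphi_\beta(w)/w$ is nondecreasing there. Chebyshev's association inequality and $\e W=1/2$ yield
\[
\ell_j\le\e[\varphi_\beta(W)/W]\,\e W\le\e\,\varphi_\beta(W)\le\gamma .
\]
The map $b\mapsto\varphi_b(w)$ is log-convex, hence convex. Taking expectations in its tangent inequality at $\beta$, we obtain
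\begin{equation}\label{tangent}
H_\rho(b)\ge H_\rho(\beta)+\gamma-\sum_j\ell_jb_j\qquad\text{for all }b\in[0,\infty)^p.
\end{equation}
Let $K$ be the diagonal matrix with $K_{jj}=\ell_j$ if $A_{jj}<0$ and $K_{jj}=\gamma$ otherwise. Then $\ell_j\le K_{jj}\le\gamma$ for all $j$, and $\tr(KA)=\gamma\Lambda(A)-\gamma=0$.

Suppose that the assertion fails. Take any $k$ with $\lambda:=\lambda_1(A_k)>0$, write $A_k=A_k^+-A_k^-$ for its positive and negative parts, and let $b$ be the diagonal of $A_k^-/\lambda$. Hadamard's inequality for $\det(I+A_k^-/(\lambda w))$ gives $\varphi_b\le\varphi_{\beta(A_k)/\lambda}$. Hence $H_\rho(b)<H_\rho(\beta)$, and \eqref{tangent} implies $\sum_j\ell_jb_j>\gamma$. Since $\tr A_k^+=\lambda$, it follows that
\[
\tr(KA_k)\le\gamma\lambda-\lambda\sum_j\ell_jb_j<0 .
\]
At least one such $k$ exists because $\Lambda(A)>0$. All other $A_k$ are negative semidefinite and satisfy $\tr(KA_k)\le0$. Summing over $k$ contradicts $\tr(KA)=0$.
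\end{proof}

\begin{lem}\label{lem:two}
If $L_\beta(1)\ge2$ and $\varphi_\beta''(1/2)\ge0$, then $H_\rho(\beta)\le H_{1/2}(\beta)$ for all $\rho\in[0,1/2]$.
\end{lem}

\begin{proof}
We drop the index $\beta$, work on $(0,1]$, where $L\ge2$, and write $\partial:=-w\,\mathrm d/\mathrm dw$. Put
\[
z_j:=\frac w{w+\beta_j},\qquad m_k:=\frac1L\sum_j(1-z_j)z_j^k .
\]
These are the moments of a distribution on $[0,1]$, so $m_1^2\le m_2\le m_1\le1$ and $m_3\le m_2$. From $\partial z_j=-z_j(1-z_j)$ we get
\[
\partial L=Lm_1,\qquad\partial m_k=(k+1)m_{k+1}-km_k-m_1m_k .
\]
Consider the function
\begin{equation}\label{omega}
\omega(w):=\frac{w\varphi''(w)}{\varphi'(w)}=\frac L2-1-\frac{\partial L}L=\frac L2-1-m_1 .
\end{equation}
Differentiation gives $\partial\omega=\frac L2m_1+m_1-2m_2+m_1^2\ge0$ and
\begin{align*}
\partial^2\omega+2\partial\omega&=\tfrac L2(m_1+2m_2)+m_1+2m_2-6m_3+6m_1m_2-m_1^2-2m_1^3\\
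&\ge2(m_1-m_2)+6m_1m_2-m_1^2-2m_1^3 .
\end{align*}
The last expression is affine in $m_2\in[m_1^2,m_1]$. Its values at the endpoints are $m_1(2-3m_1+4m_1^2)$ and $m_1^2(5-2m_1)$, and both are nonnegative.

In terms of $v=w^2$ we have $\partial\omega=-2v\omega_v$ and $\partial^2\omega+2\partial\omega=4v^2\omega_{vv}$. So $\omega$ is a nonincreasing convex function of $w^2$. Since $\omega(1/2)\ge0$, there is a $c\ge0$ with $\omega(w)\ge c(1/4-w^2)$ on $(0,1]$. For $0\le x<1/2$ it follows that
\[
\log\frac{\varphi'(1/2+x)}{\varphi'(1/2-x)}=\int_{1/2-x}^{1/2+x}\frac{\omega(w)}w\,\mathrm dw\ge c\int_{1/2-x}^{1/2+x}\Big(\frac1{4w}-w\Big)\mathrm dw\ge0,
\]
because the last integrand is convex and vanishes at $1/2$. Hence $\psi(x):=\varphi(1/2+x)+\varphi(1/2-x)$ is nondecreasing, and so is $H_\rho(\beta)=\frac12\e\,\psi(\rho|\cos\Theta|)$ as a function of $\rho$.
\end{proof}

\subsection{Spectral inequalities for Gram matrices}

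For a square matrix $G$, we denote by $\diag G$ the diagonal matrix with the same diagonal. The symbol $\preceq$ stands for the Loewner order.

\begin{lem}\label{lem:gram}
Let $G$ be positive semidefinite with positive diagonal and let $r\ge3$. If $A=G-r\diag G$ has a positive eigenvalue, then
\[
\text{(a)}\quad T(A)\ge r\Lambda(A)-2\lambda_1,\qquad\qquad\text{(b)}\quad\lambda_1L_{\beta(A)}(\lambda_1)\ge(r-1)\Lambda(A).
\]
\end{lem}

\begin{proof}
By scaling we may assume $\lambda_1=1$. Write $\Lambda=\Lambda(A)$, let $D=r\diag G$ have entries $d_j$, and put
\[
y_j:=\frac{d_j}{1+d_j},\qquad C:=(I+D)^{-1/2}G(I+D)^{-1/2}.
\]
Then $C_{jj}=y_j/r$. Since $I-A=(I+D)^{1/2}(I-C)(I+D)^{1/2}$ is positive semidefinite, $0\preceq C\preceq I$. With $F:=(I-C)^{1/2}$, the matrix $I-A$ has the same eigenvalues as $F(I+D)F=I-C+FDF$. Thus $A$ has the same eigenvalues as $C-FDF$.

Let $\nu_1\ge\cdots\ge\nu_p\ge0$ be the eigenvalues of $FDF$. They are also the eigenvalues of
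\[
M:=D^{1/2}F^2D^{1/2}=D-\tilde G,\qquad\tilde G:=D^{1/2}CD^{1/2}\succeq0,\qquad\tilde G_{jj}=d_jy_j/r .
\]
Weyl's monotonicity theorem gives $\beta_j\le\nu_j$ for all $j$, and comparing traces yields
\begin{equation}\label{excess}
\epsilon:=\sum_j(\nu_j-\beta_j)=\tr C-\Lambda\ge0,\qquad\sum_jy_j=r(\Lambda+\epsilon).
\end{equation}

For (b), note that $0\preceq M\preceq D$. Therefore
\[
\sum_j\frac{\nu_j}{1+\nu_j}=\tr\big(M(I+M)^{-1}\big)\ge\tr\big(M(I+D)^{-1}\big)=\sum_jy_j\Big(1-\frac{y_j}r\Big)\ge(r-1)(\Lambda+\epsilon).
\]
Since $x\mapsto x/(1+x)$ is $1$-Lipschitz on $[0,\infty)$, we get $L_{\beta(A)}(1)\ge(r-1)(\Lambda+\epsilon)-\epsilon\ge(r-1)\Lambda$.

For (a), note that $p\ge2$ because the diagonal of $A$ is negative. Let $P$ be the orthogonal projection of rank $p-2$ onto eigenvectors of $M$ belonging to $\nu_3,\ldots,\nu_p$. We claim that
\begin{equation}\label{proj}
P\preceq3\diag P .
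\end{equation}
Let $z\in\mathbb R^p$ and $x=Pz$. Then $x=Px$ gives $x_j^2\le P_{jj}|x|^2$, and we have $\sum_j(1-P_{jj})=2$. Summing over the indices with $P_{jj}>0$, we obtain
\[
\sum_j\frac{x_j^2}{P_{jj}}=|x|^2+\sum_j(1-P_{jj})\frac{x_j^2}{P_{jj}}\le3|x|^2 .
\]
By the Cauchy--Schwarz inequality, $|x|^4=(x^\top z)^2\le3|x|^2\sum_jP_{jj}z_j^2$. As $z^\top Pz=|x|^2$, this proves \eqref{proj}.

From \eqref{proj} and $r\ge3$ we get $\tr(P\tilde G)\le\sum_jP_{jj}d_jy_j$. Using $d_j(1-y_j)=y_j\le1$, we find
\[
\sum_{j\ge3}\nu_j=\tr(PM)\ge\sum_jP_{jj}y_j\ge\sum_jy_j-2 .
\]
By \eqref{excess}, $T(A)\ge r(\Lambda+\epsilon)-2-\epsilon\ge r\Lambda-2$.
\end{proof}

\begin{lem}\label{lem:scalar}
In Lemma \ref{lem:gram}, let $G$ have rank one and $\lambda_1=1$. Then $\beta=\beta(A)$ satisfies $L_\beta(1)\ge2$ and $\varphi_\beta''(1/2)\ge0$.
\end{lem}

\begin{proof}
By interlacing, $A$ has the simple eigenvalue $1$ and $p-1$ negative eigenvalues. The first claim is therefore Lemma \ref{lem:gram}(b). With $d_i,y_i$ as in its proof,
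\[
(w-1)\prod_{j=1}^{p-1}(w+\beta_j)=\det(wI-A)=\prod_{i=1}^p(w+d_i)\Big(1-\frac1r\sum_i\frac{d_i}{w+d_i}\Big).
\]
Taking $w=1$ shows that $\sum_iy_i=r$. Consequently, the last bracket equals $\frac{w-1}r\sum_iy_i/(w+d_i)$. Put $\theta_i:=d_i/(w+d_i)$ and $h:=\sum_iy_i(1-\theta_i)$. Then
\begin{equation}\label{product}
\prod_j\Big(1+\frac{\beta_j}w\Big)=\frac hr\prod_i\Big(1+\frac{d_i}w\Big).
\end{equation}

Let $\tau$ and $\tau_2$ be the averages of $\theta_i$ and $\theta_i^2$ with weights $y_i(1-\theta_i)/h$, so that $0\le\tau_2\le\tau\le1$. For $\partial=-w\,\mathrm d/\mathrm dw$ we have
\[
\partial\theta_i=\theta_i(1-\theta_i),\qquad\partial h=-h\tau,\qquad\partial\tau=\tau-2\tau_2+\tau^2\ge-\tau(1-\tau).
\]
Applying $\partial$ once and twice to the logarithm of \eqref{product} yields, for $L=L_\beta$,
\[
L=\sum_i\theta_i-\tau,\qquad\partial L\le\sum_i\theta_i(1-\theta_i)+\tau(1-\tau).
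\]
At $w=1/2$ we have $\theta_i=y_i(2-\theta_i)$. Hence $\sum_i\theta_i=r+h$ and $\sum_i\theta_i(1-\theta_i)=h(2-\tau)$ at this point. In particular $L\ge3+h-\tau\ge2$, and \eqref{omega} gives
\begin{align*}
2L\,\omega(1/2)=L(L-2)-2\partial L&\ge(3+h-\tau)(1+h-\tau)-2h(2-\tau)-2\tau(1-\tau)\\
&=3(1-\tau)^2+h^2\ge0 .
\end{align*}
Since $\varphi_\beta'>0$, this is the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Put $Q_k=(\sum_i\innpr{Y_i,e_k})^2-r\sum_i\innpr{Y_i,e_k}^2$. The event in question is $\{\sum_kQ_k>0\}$, and the series converges almost surely. By Fatou's lemma it suffices to treat the partial sums. We may therefore assume that $\Hs$ has finite dimension $d$.

Diagonalize the covariance of each $Y_i$ separately. This gives $Y_i=\sum_{j\in J_i}g_jv_j$, where $J_1,\ldots,J_q$ is a partition of $\{1,\ldots,p\}$ and the nonzero vectors $v_j$ are orthogonal within each $J_i$. If $G$ is the Gram matrix of $v_1,\ldots,v_p$, then
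\[
\sum_{k=1}^dQ_k=\Big\lVert\sum_jg_jv_j\Big\rVert^2-r\sum_jg_j^2\norm{v_j}^2=g^\top Ag,\qquad A=G-r\diag G .
\]
Write also $Q_k=g^\top A_kg$, so that $A=\sum_kA_k$. Let $\sigma$ be the vector of the nonzero standard deviations of the variables $\innpr{Y_i,e_k}$, $i=1,\ldots,q$. After standardization these variables are orthonormal linear forms in $g$. Hence $A_k$ has the same nonzero eigenvalues as $\sigma\sigma^\top-r\diag(\sigma\sigma^\top)$. In particular, it has at most one positive eigenvalue.

If $A$ has no positive eigenvalue, there is nothing to prove. Otherwise we rescale so that $\Lambda(A)=1$ and put $\beta=\beta(A)$. By Lemma \ref{lem:gram}(a),
\[
T(A)\ge3-2\lambda_1=1+2(1-\lambda_1).
\]
We now merge $\lambda_2,\lambda_3,\ldots$ two at a time. Each merged pair has sum at most $1-\lambda_1$, and merging changes neither $\Lambda$ nor $T$. So Lemma \ref{lem:merge} applies at every step, and we end with the eigenvalues $\lambda_1$ and $1-\lambda_1$. Thus
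\[
\pi(A)\le H_\rho(\beta),\qquad\rho=|\lambda_1-1/2| .
\]
Lemma \ref{lem:gram}(b) and $\lambda_1\le1$ give $L_\beta(1)\ge\lambda_1L_\beta(\lambda_1)\ge2$. By Lemma \ref{lem:sep} there is a $k$ such that $\beta^*=\beta(A_k)/\lambda_1(A_k)$ satisfies $H_\rho(\beta)\le H_\rho(\beta^*)$. By Lemma \ref{lem:scalar}, the vector $\beta^*$ meets the conditions of Lemma \ref{lem:two}. Altogether,
\[
\pi(A)\le H_\rho(\beta)\le H_\rho(\beta^*)\le H_{1/2}(\beta^*)=\pi(A_k)=\p(Q_k>0).\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm2}}

We may assume $\delta=0$. If $\alpha\le0.083$ and $r_{q,\alpha}\ge3$, the coverage bound follows from \eqref{equiv}, Theorem \ref{thm1} and \eqref{BS}.

Next we show that $q\ge4$ and $\alpha\le0.05$ imply $r_{q,\alpha}\ge3$. Otherwise, \eqref{BS} applied to four standard normal variables and $q-4$ zeros would give
\[
\alpha\ge\p\Big(\Big(\sum_{i=1}^4g_i\Big)^2>3\sum_{i=1}^4g_i^2\Big)=\p(|t_3|>3)=\frac13-\frac{\sqrt3}{2\pi}>0.057,
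\]
where $t_3$ has Student's distribution with three degrees of freedom. This is a contradiction.

The identity for $\e R^2$ follows from $\e\norm{\bar Y}^2=q^{-2}\sum_i\e\norm{Y_i}^2$ and $\e\sum_i\norm{Y_i-\bar Y}^2=(1-1/q)\sum_i\e\norm{Y_i}^2$. For a common covariance of rank one, the ball is the classical $t$-interval. \hfill$\square$

\subsection{Proof of Theorem \ref{thm3}}

As before, it suffices to consider finitely many coordinates. Write $Q_k=g^\top A_kg$ with a common standard normal vector $g$, and let $A=\sum_kA_k$. We have
\[
3\Lambda(A)-T(A)=\tr A+2\Lambda(A)+\beta_1+\beta_2 .
\]
Here $\Lambda(A)=\max\tr(AP)$ and $\beta_1+\beta_2=\max\{-\tr(AP)\}$, where $P$ ranges over all orthogonal projections and over those of rank at most two, respectively. Hence $3\Lambda-T$ is subadditive, and the hypothesis gives $T(A)\ge3\Lambda(A)$.

We may assume $\Lambda(A)=1$. Lemma \ref{lem:merge} then allows us to merge all positive eigenvalues, so $\pi(A)\le H_{1/2}(\beta)$ for $\beta=\beta(A)$. Moreover,
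\[
L_\beta(1)\ge\frac{2\beta_3+T(A)}{1+\beta_3}\ge2 .
\]
Lemma \ref{lem:sep} with $\rho=1/2$ now yields $\pi(A)\le\pi(A_k)$ for some $k$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm4}}

Let $\vartheta_n=\lfloor n\vartheta_0\rfloor/n$. For $b\in C([0,1],\Hs)$ let $b(I)$ denote the increment of $b$ over $I$, and put $Z_i(\vartheta;b)=b(I_i^+)/|I_i^+|-b(I_i^-)/|I_i^-|$. This is continuous in $(\vartheta,b)$. For $\vartheta\in[\varepsilon,1-\varepsilon]$ we have
\begin{equation}\label{decomp}
Y_i(\vartheta)=\kappa_{i,n}(\vartheta)\,\delta+n^{-1/2}Z_i(\vartheta;B_n),\qquad|\kappa_{i,n}(\vartheta)-1|\le\frac q\varepsilon|\vartheta-\vartheta_n|,
\end{equation}
with deterministic coefficients $\kappa_{i,n}(\vartheta)$.

We first show that $\hat\vartheta_n=\vartheta_0+o_\p(n^{-1/2})$ if $\delta\ne0$. Write
\[
\sqrt{\vartheta(1-\vartheta)}\,\hat\delta_n(\vartheta)=c_n(\vartheta)\delta+n^{-1/2}U_n(\vartheta).
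\]
The process $U_n$ converges weakly in $C([\varepsilon,1-\varepsilon],\Hs)$. Further, $c_n(\vartheta)=(1-\vartheta_n)\sqrt{\vartheta/(1-\vartheta)}$ for $\vartheta\le\vartheta_n$ and $c_n(\vartheta)=\vartheta_n\sqrt{(1-\vartheta)/\vartheta}$ for $\vartheta\ge\vartheta_n$. So there is a $c>0$ such that, for large $n$, $c_n\ge c$ and $c_n(\vartheta_n)-c_n(\vartheta)\ge c|\vartheta-\vartheta_n|$. Uniformly in $\vartheta$,
\[
\sqrt{\vartheta(1-\vartheta)}\,\norm{\hat\delta_n(\vartheta)}=c_n(\vartheta)\norm\delta+n^{-1/2}\innpr{U_n(\vartheta),\delta}/\norm\delta+O_\p(n^{-1}).
\]
Comparing the values at $\hat\vartheta_n$ and $\vartheta_n$ gives
\[
c\norm\delta\,|\hat\vartheta_n-\vartheta_n|\le n^{-1/2}\norm{U_n(\hat\vartheta_n)-U_n(\vartheta_n)}+O_\p(n^{-1}).
\]
This shows that $\hat\vartheta_n$ is consistent. By asymptotic equicontinuity of $U_n$, the right-hand side is then $o_\p(n^{-1/2})$.

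By \eqref{decomp}, the elements $\sqrt n(Y_i(\hat\vartheta_n)-\delta)$ converge jointly in distribution to $Z_i:=Z_i(\vartheta_0;B)$. The same holds with $\vartheta_0$ in place of $\hat\vartheta_n$, for every $\delta$. In particular the radius is $O_\p(n^{-1/2})$. The $Z_i$ are independent, centered and Gaussian, and they are not all zero. The quadratic form $\norm{\sum_iZ_i}^2-r_{q,\alpha}\sum_i\norm{Z_i}^2$ has a negative mean, so it is a nonzero form and has no atom at $0$. By \eqref{equiv} and the continuous mapping theorem, the coverage probability converges to that of the ball computed from $Z_1,\ldots,Z_q$. Theorem \ref{thm2} bounds this limit below by $1-\alpha$. If $B$ is a Brownian motion of rank one, the $Z_i$ have a common covariance of rank one and equality holds. \hfill$\square$

\subsection{Proof of Theorem \ref{thm5}}

(a) If $\delta=0$, then \eqref{decomp} gives $\norm{\hat\delta_n(\hat\vartheta_n)}=O_\p(n^{-1/2})$, and the rejection probability tends to $0$. If $\delta\ne0$, Theorem \ref{thm4} shows that $\hat\delta_n(\hat\vartheta_n)\to\delta$ and $R_n(\hat\vartheta_n)\to0$ in probability. This settles the cases $\norm\delta^2\ne\Delta$. If $\norm\delta^2=\Delta$, rejection implies that the ball does not cover $\delta$, and Theorem \ref{thm4} applies again.

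(b) If $\delta=0$, the model does not depend on $\vartheta_0$, and the claim is Theorem \ref{thm4} with $\vartheta_0=1/2$. If $\delta\ne0$, then $Y_i(1/2)\to\kappa_i\delta$ in probability. Here $\kappa_i\in[0,1]$ is the fraction of $I_i^+$ lying after $\vartheta_0$ minus the corresponding fraction of $I_i^-$, and $\sum_i\kappa_i=2q\min(\vartheta_0,1-\vartheta_0)$. Therefore, in probability,
\[
\frac{\norm{\sum_iY_i(1/2)}^2}{\sum_i\norm{Y_i(1/2)}^2}\longrightarrow\frac{(\sum_i\kappa_i)^2}{\sum_i\kappa_i^2}\ge\sum_i\kappa_i>r_{q,\alpha},
\]
and the assertion follows from \eqref{equiv}. \hfill$\square$

\end{document}
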